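\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TOne}{\mathcal{T}_1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
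\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{\textsc{Travelling waves of branching Markov additive\\ processes from a Laplace identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang, Ren, Shi and Yang proved the existence and uniqueness of travelling waves for multitype branching L\'evy processes with type-dependent motion. Their proof uses two spine decompositions, the fluctuation theory of Markov additive processes, and stopping lines. We give a short proof that uses none of these. The Laplace transform of a wave satisfies a matrix identity, which determines the tail of the wave by the same argument at supercritical and critical speeds. Uniqueness and the convergence of the derivative martingale both follow from this tail.

The proof also gives uniqueness for two-sided jumps, except in a lattice case where uniqueness fails. It shows moreover that the $L\log^2L$ condition is necessary for the derivative martingale to have a non-zero limit.
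\end{abstract}

\section{Introduction}

\subsection{A motivating model: branching with dormancy}
In the on-off branching Brownian motion of Blath et al.\ \cite{Blath}, particles alternate between an active and a dormant state, and the two states move differently. Liang, Ren, Shi and Yang \cite{LRSY} placed this model in the class of branching Markov additive processes. Their main theorem \cite[Theorem~1.8]{LRSY} describes the travelling waves of the associated FKPP system. The aim of this paper is a simpler proof of that theorem, including the martingale results on which it rests.

The idea is visible for binary branching Brownian motion. If $\Phi$ is a wave with speed $\rho$, then $v=1-\Phi$ solves $\frac12v''+\rho v'+v=v^2$, so that
\[
\Big(\frac{z^2}{2}-\rho z+1\Big)\int_\RR e^{zx}v(x)\,\dd x=\int_\RR e^{zx}v(x)^2\,\dd x .
\]
If the first positive zero $\theta$ of the polynomial is simple, then $v(x)\sim ae^{-\theta x}$. If it is double, then $v(x)\sim axe^{-\theta x}$. If there is no such zero, there is no wave. We show that this reasoning survives several types, jumps, and offspring laws with only logarithmic moments.

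\subsection{Multitype branching L\'evy processes}
Particles have a position in $\RR$ and a type in $\cI=\{1,\dots,d\}$, and evolve independently. A particle of type $i$ behaves as follows.
\begin{itemize}
\item (Movement) It moves as a L\'evy process $\chi_i$, where $\EE[e^{-z\chi_i(t)}]=e^{t\phi_i(z)}$.
\item (Branching) At rate $\beta_i\ge0$ it is replaced, at the same place, by a random number of particles of type $i$. This number has law $\mu_i$, generating function $g_i$ and mean $m_i<\infty$. If $\beta_i=0$, we set $\mu_i(1)=1$.
\item (Switching types) At rate $q_{ij}$ it takes the type $j\neq i$ and makes a jump distributed as $U_{ij}$. The intensity matrix $Q=(q_{ij})$ is irreducible. We put $q_i=-q_{ii}$ and $G_{ij}(z)=\EE[e^{-zU_{ij}}]$, with $U_{ij}=0$ if $i=j$ or $q_{ij}=0$.
\end{itemize}
The set $\cN_t$ of particles alive at time $t$ is almost surely finite. A particle $u\in\cN_t$ has position $X_u(t)$ and type $J_u(t)$. Under $\bP_{x,i}$ the process starts from one particle at $(x,i)$. We write $\mathscr S$ for the survival event and $\bq_i=1-\bP_{x,i}(\mathscr S)$.

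\subsection{Main results}
Let $\bar\theta$ be the supremum of the real $\theta$ at which all $\phi_i$ and $G_{ij}$ are finite. For $0\le\re z<\bar\theta$, the matrix exponent is
\[
\cM(z)=\diag\big(\phi_i(z)+\beta_i(m_i-1)\big)_{i\in\cI}+\big(q_{ij}G_{ij}(z)\big)_{i,j\in\cI}.
\]
For real $\theta$, let $\lambda(\theta)$ be the Perron--Frobenius eigenvalue of $\cM(\theta)$, with positive right and left eigenvectors $V(\theta)$ and $Y(\theta)$. They are normalized by $\pi^\top V=Y^\top V=1$, where $\pi$ is the invariant law of $Q$. We put $\rho_\theta=\lambda(\theta)/\theta$. The assumptions are those of \cite{LRSY}:
\begin{enumerate}[leftmargin=4em]
\item[(A1)] $\bar\theta>0$ and $\lambda(0)>0$.
\item[(A2)] There is $\theta^*\in(0,\bar\theta)$ with $\theta^*\lambda'(\theta^*)=\lambda(\theta^*)$.
\item[$(\mathrm L_p)$] $\sum_{n\ge1}n(\log n)^p\mu_i(n)<\infty$ for all $i\in\cI$. Here $p=1$ or $p=2$.
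\end{enumerate}
Assumption (A1) is in force throughout. The additive martingale and the critical derivative martingale are
\begin{align*}
W_\theta(t)&=\sum_{u\in\cN_t}e^{-\theta X_u(t)-\lambda(\theta)t}\,V_{J_u(t)}(\theta),\\
Z_{\theta^*}(t)&=\sum_{u\in\cN_t}e^{-\theta^*X_u(t)-\lambda(\theta^*)t}\Big[V_{J_u(t)}(\theta^*)\big(X_u(t)+\lambda'(\theta^*)t\big)-V'_{J_u(t)}(\theta^*)\Big].
\end{align*}

\begin{theorem}[Additive martingale]\label{thm:W}
Let $\theta\in(0,\bar\theta)$. If $\theta\lambda'(\theta)<\lambda(\theta)$ and $(\mathrm L_1)$ holds, then $W_\theta(t)$ converges in $L^1$, and its limit $W_\theta(\infty)$ is a.s.\ positive on $\mathscr S$. Otherwise $W_\theta(\infty)=0$ a.s.
\end{theorem}

\begin{theorem}[Critical derivative martingale]\label{thm:Z}
Assume {\rm(A2)}. Then $Z_{\theta^*}(t)$ converges a.s.\ to a finite limit $Z_{\theta^*}(\infty)\ge0$. If $(\mathrm L_2)$ holds, the limit is a.s.\ positive on $\mathscr S$. Otherwise it is a.s.\ zero.
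\end{theorem}

For functions on $\RR\times\cI$, set
\[
S_tf(x,i)=\EE[f(x+\chi_i(t),i)],\qquad Bf(x,i)=\sum_{j\ne i}q_{ij}\,\EE[f(x+U_{ij},j)],\qquad \kappa_i=q_i+\beta_i.
\]
We let $\beta$, $m$, $\kappa$ and $g$ act type by type. The FKPP equation, in the mild form used in \cite{LRSY}, is
\begin{equation}\label{eq:FKPP}
\bu_t=S_t\bu_0+\int_0^tS_{t-s}\big[B\bu_s+\beta g(\bu_s)-\kappa\bu_s\big]\,\dd s .
\end{equation}
Let $\TOne$ be the class of functions $\Phi\colon\RR\times\cI\to[0,1]$ that are non-decreasing in $x$, with $\Phi(-\infty,i)=\bq_i$ and $\Phi(+\infty,i)=1$.

\begin{definition}
A \emph{travelling wave with speed $\rho$} is a function $\Phi\in\TOne$ such that $\bu_t(x,i)=\Phi(x-\rho t,i)$ solves \eqref{eq:FKPP}. The process is \emph{lattice at speed $\rho$} if there are $\ell>0$ and $c_1,\dots,c_d\in\RR$ such that, for all $i$ and $t$, $\bP_{0,i}$-a.s.,
\[
X_u(t)+\rho t\in c_{J_u(t)}-c_i+\ell\ZZ\qquad\text{for all }u\in\cN_t .
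\]
\end{definition}

Translates of a wave are waves, so uniqueness always means uniqueness up to translation. The main theorem is the following.

\begin{theorem}[Existence and uniqueness of travelling waves]\label{thm:TW}
Assume {\rm(A1)} and {\rm(A2)}, and let $\theta\in(0,\bar\theta)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item (Supercritical regime) If $\theta\lambda'(\theta)<\lambda(\theta)$ and $(\mathrm L_1)$ holds, then
\[
\Phi_\theta(x,i)=\bE_{x,i}\big[e^{-W_\theta(\infty)}\big]=\bE_{0,i}\big[\exp(-e^{-\theta x}W_\theta(\infty))\big]
\]
is a travelling wave with speed $\rho_\theta>\rho_{\theta^*}$.
\item (Critical regime) If $\theta=\theta^*$ and $(\mathrm L_2)$ holds, then
\[
\Phi_{\theta^*}(x,i)=\bE_{x,i}\big[e^{-Z_{\theta^*}(\infty)}\big]=\bE_{0,i}\big[\exp(-e^{-\theta^*x}Z_{\theta^*}(\infty))\big]
\]
is a travelling wave with speed $\rho_{\theta^*}$.
\item (Subcritical regime) No travelling wave has speed $\rho<\rho_{\theta^*}$.
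\item (Uniqueness) In {\rm(i)} and {\rm(ii)}, the wave with speed $\rho_\theta$ is unique if and only if the process is not lattice at speed $\rho_\theta$. In particular it is unique if the process is spectrally negative, that is, if no $\chi_i$ has positive jumps and all $U_{ij}\le0$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) and the last sentence of (iv) form \cite[Theorem~1.8]{LRSY}. Theorem~\ref{thm:W} is \cite[Theorem~1.4]{LRSY} for $\theta>0$; the case $\theta=0$ is the Kesten--Stigum theorem, which we do not need. Theorem~\ref{thm:Z} without its last sentence is \cite[Theorem~1.6]{LRSY}. That sentence and the criterion in (iv) answer Questions 2 and 3 of \cite[Section~1.6]{LRSY}. We use no result of \cite{LRSY}.

\subsection{Related works}
The proof in \cite{LRSY} follows the scheme developed for branching Brownian motion in \cite{Kyp,YangRen}; see \cite{RenYang} for several types with a common motion. The martingales are studied first, by changes of measure. At criticality this needs the renewal functions of a Markov additive process and the process conditioned to stay positive. Uniqueness then comes from the Kesten--Stigum theorem along stopping lines, which is where positive jumps are excluded. For single-type branching random walks, the simplest uniqueness proof we know is that of Alsmeyer and Mallein \cite{AM}. It takes the non-degeneracy of the martingale limits \cite{Biggins,Aidekon} as an input, and uses stopping lines and the harmonic functions of a killed random walk. For one type, the necessity of $L\log^2L$ conditions is proved in \cite{YangRen,Chen,MalleinShi}.

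Our argument is closest to the analytic work of Diekmann and Kaper \cite{DK} and Carr and Chmaj \cite{CC}; see also \cite{FKT}. They obtain the tail of a scalar wave from its Laplace transform and an Ikehara-type theorem. That method continues the transform of the nonlinear term beyond the critical line. Here this would require offspring moments of some order $1+\delta$. Two observations remove this restriction. First, the nonlinearity is bounded by a mixture of the powers $s^{1+\eps/\log n}$, which turns $(\mathrm L_p)$ directly into integrability on the critical line (Lemma~\ref{lem:F}). Second, this integrability suffices if one differentiates a smoothed profile $p$ times (Proposition~\ref{prop:tail}).

The other ingredients are classical. The product representation of solutions is McKean's \cite{McKean}. Deducing the limit of the derivative martingale from the tail of a wave is the argument of Lalley and Sellke \cite{LS}; see also \cite{SHarris}. Studying the additive martingale through its Laplace transform goes back at least to \cite{Biggins}. Critical solutions obtained as limits of non-critical ones, and periodic solutions in the lattice case, appear in \cite{DL}. The smoothing and unsmoothing in Proposition~\ref{prop:tail} follow the usual proof of the Wiener--Ikehara theorem \cite{Korevaar}. The ridge inequality in Lemma~\ref{lem:zero} is a standard device for analytic characteristic functions \cite{Lukacs}.

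\subsection{Examples}
\paragraph{On-off branching Brownian motion.} Let type 1 move as a Brownian motion and branch with $\beta_1(m_1-1)>0$, and let type 2 neither move nor branch. Then $\lambda(0)>0$, and $\lambda(\theta)\ge\cM_{11}(\theta)$ grows quadratically, so (A1) and (A2) hold. A Gaussian component rules out the lattice case at every speed.

\paragraph{A lattice model.} Take one type, binary branching at rate 1, and a Poisson process of rate 2 as the motion. Then $\lambda(\theta)=2e^{-\theta}-1$ satisfies (A1) and (A2), and $\theta=\log2$ is in the supercritical regime with $\rho_\theta=0$. The process is lattice at this speed, so uniqueness fails. Thus the hypothesis on the jumps in \cite{LRSY} cannot simply be deleted.

\subsection{Organization of the paper}
Section~\ref{sec:laplace} sets up the Laplace identity and applies it to the additive martingale. Section~\ref{sec:tail} determines the tail of a wave. Section~\ref{sec:TW} proves Theorem~\ref{thm:TW}. Section~\ref{sec:converse}, which is not needed for Theorem~\ref{thm:TW}, completes the proofs of Theorems~\ref{thm:W} and~\ref{thm:Z}. Section~\ref{sec:semigroup} contains the routine proof of Lemma~\ref{lem:basic}.

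\section{The Laplace identity}\label{sec:laplace}

\subsection{Preliminaries}
We quote three textbook facts.
\begin{enumerate}[leftmargin=3em]
\item[(F1)] (Perron--Frobenius theory and analytic perturbation \cite{Seneta,Kato}.) The eigenvalue $\lambda(\theta)$ is algebraically simple and continuous on $[0,\bar\theta)$, and $e^{t\cM(\theta)}$ has positive entries and spectral radius $e^{t\lambda(\theta)}$ for $t>0$. Near each $\theta\in(0,\bar\theta)$, the functions $\lambda,V,Y$ extend holomorphically. The function $(\cM(z)-wI)^{-1}-V(z)Y(z)^\top/(\lambda(z)-w)$ is holomorphic near $(z,w)=(\theta,\lambda(\theta))$.
\item[(F2)] (Kingman \cite{Kingman}.) If the entries of a positive matrix are log-convex functions of a real parameter, then so is its spectral radius.
\item[(F3)] (Extinction probabilities \cite[Section~II.7]{THarris}.) Since $\lambda(0)>0$, all $\bq_i<1$. The only solutions in $[0,1]^d$ of $s_i=\bE_{0,i}[\prod_{u\in\cN_1}s_{J_u(1)}]$, $i\in\cI$, are $\bq$ and $\mathbf1$.
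\end{enumerate}

Given a speed $\rho$, which will always be clear from the context, we write
\[
X^\rho_u(t)=X_u(t)+\rho t,\qquad \cM_\rho(z)=\cM(z)-\rho zI,\qquad \Lambda(z)=\lambda(z)-\rho z,
\]
and
\[
T_tf(x,i)=\bE_{x,i}\Big[\prod_{u\in\cN_t}f(X^\rho_u(t),J_u(t))\Big],\qquad
P_tf(x,i)=\bE_{x,i}\Big[\sum_{u\in\cN_t}f(X^\rho_u(t),J_u(t))\Big].
\]
Both are semigroups, by the branching property. The operator $T_t$ acts on measurable $[0,1]$-valued functions and commutes with pointwise limits. The nonlinear part of the equation is
\[
\psi_i(s)=\beta_i\big(g_i(1-s)-1+m_is\big)=\beta_i\sum_{n\ge2}\mu_i(n)\big((1-s)^n-1+ns\big),\qquad s\in[0,1].
\]
Note that $0\le\psi_i(s)\le\beta_im_is$. We write $\psi(v)$ for the function $(x,i)\mapsto\psi_i(v(x,i))$. The letters $c,C$ denote positive constants that may change from line to line, and $\|w\|=\sum_i|w_i|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label={\rm(\alph*)}]
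\item A function $\Phi\in\TOne$ is a wave with speed $\rho$ if and only if $T_t\Phi=\Phi$ for all $t\ge0$.
\item If $v_t=1-T_tf$, then $v_t=P_tv_0-\int_0^tP_{t-s}\psi(v_s)\,\dd s$.
\item For $0\le\re z<\bar\theta$, we have $\bE_{0,i}\big[\sum_{u\in\cN_t}e^{-zX^\rho_u(t)}\ind{J_u(t)=j}\big]=(e^{t\cM_\rho(z)})_{ij}$.
\end{enumerate}
\end{lemma}

This comes from conditioning on the first branching or switching event; see Section~\ref{sec:semigroup}.

\begin{lemma}\label{lem:limits}
A fixed point $\Phi$ of $(T_t)$ that is non-decreasing in $x$ is a wave, unless $\Phi\equiv\bq$ or $\Phi\equiv\mathbf1$.
\end{lemma}
\begin{proof}
Let $x\to\pm\infty$ in $T_1\Phi=\Phi$. By (F3), each of the vectors $\Phi(\pm\infty,\cdot)$ is $\bq$ or $\mathbf1$.
\end{proof}

\subsection{The matrix exponent and Perron--Frobenius eigenvalue}
Assume (A2) in this subsection. For $\theta\in(0,\theta^*]$, we set
\[
p=1\ \text{ if }\theta<\theta^*,\qquad p=2\ \text{ if }\theta=\theta^* .
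\]

\begin{lemma}\label{lem:zero}
We have $\theta\lambda'(\theta)<\lambda(\theta)$ if and only if $\theta<\theta^*$, and $\rho_\theta>\rho_{\theta^*}$ for $\theta\ne\theta^*$. If $\theta\le\theta^*$ and $\rho=\rho_\theta$, then $\Lambda>0$ on $[0,\theta)$, and $\Lambda$ has a zero of order exactly $p$ at $\theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(c) and (F2), the analytic function $\lambda$ is convex. It is not affine, because its tangent at $\theta^*$ passes through the origin while $\lambda(0)>0$. Hence it is strictly convex. This gives every claim except the order of the zero at $\theta=\theta^*$.

In that case $\Lambda(\theta+w)=cw^k+O(w^{k+1})$, with $c>0$ and $k$ even. By Lemma~\ref{lem:basic}(c), the entries of $e^{\cM_\rho(z)}$ are bounded in modulus by those of $e^{\cM_\rho(\re z)}$. Therefore $\re\Lambda(z)\le\Lambda(\re z)$ near $\theta$. Taking $z=\theta+re^{2\pi\ii/k}$ and letting $r\downarrow0$ gives $1\le\cos^k(2\pi/k)$. So $k=2$.
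\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\theta\le\theta^*$ and $\rho=\rho_\theta$. If the process is not lattice at speed $\rho$, then $\cM_\rho(\theta+\ii\xi)$ is invertible for all real $\xi\neq0$. A spectrally negative process is not lattice at speed $\rho$.
\end{lemma}
\begin{proof}
Suppose that $\cM_\rho(\theta+\ii\xi)w=0$ with $w\ne0$ and $\xi\ne0$. By Lemma~\ref{lem:basic}(c),
\[
w_i=\bE_{0,i}\Big[\sum_{u\in\cN_t}e^{-(\theta+\ii\xi)X^\rho_u(t)}w_{J_u(t)}\Big],\qquad\text{so}\qquad |w_i|\le\sum_j(e^{t\cM_\rho(\theta)})_{ij}|w_j|.
\]
Multiply by $Y_i(\theta)$ and sum over $i$. Since $\Lambda(\theta)=0$, all these inequalities must be equalities. In particular no $w_j$ vanishes, and we can write $w_j=|w_j|e^{\ii\xi c_j}$. Equality in the triangle inequality forces every term of the random sum to have the same argument as $w_i$. This is the lattice property with $\ell=2\pi/|\xi|$.

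Now let the process be lattice. The initial particle has a positive chance of neither branching nor switching before time $t$, so each process $\chi_i(t)+\rho t$ takes values in $\ell\ZZ$. It therefore moves only by jumps. In the spectrally negative case it follows that $X_u^\rho(t)\le0$ for all $u$ under $\bP_{0,i}$. Lemma~\ref{lem:basic}(c) then gives $0=\Lambda(\theta)\ge\Lambda(0)>0$, which is absurd.
\end{proof}

\subsection{The identity and a bound on the nonlinearity}
We regard a function $f$ on $\RR\times\cI$ as a vector-valued function of $x$, and put $\hat f(z)=\int_\RR e^{zx}f(x)\,\dd x$. For a wave $\Phi$ we always write
\[
v=1-\Phi,\qquad F(z)=\int_\RR e^{zx}\psi(v)(x)\,\dd x .
\]
A vector is called finite if all its entries are. By Fubini's theorem and Lemma~\ref{lem:basic}(c), the transform of $P_tf$ is $e^{t\cM_\rho(z)}\hat f(z)$. Take transforms in Lemma~\ref{lem:basic}(b) with $v_t=v$, and differentiate at $t=0$. Whenever $\alpha=\re z\in(0,\bar\theta)$ and $\hat v(\alpha)$ is finite, we get
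\begin{equation}\label{eq:id}
\cM_\rho(z)\,\hat v(z)=F(z),\qquad\text{and hence}\qquad \Lambda(\alpha)\,Y(\alpha)^\top\hat v(\alpha)=Y(\alpha)^\top F(\alpha).
\end{equation}
Since $\lambda(0)>0$, some type $i$ has $\beta_i(m_i-1)>0$. For this type $\psi_i>0$ on $(0,1]$, and $v(-\infty,i)>0$. So if $\theta\in(0,\bar\theta)$ and $\hat v$ is finite on $(0,\theta)$, then Fatou's lemma and \eqref{eq:id} give
\begin{equation}\label{eq:fatou}
0<Y(\theta)^\top F(\theta)\le\liminf_{\alpha\uparrow\theta}\Lambda(\alpha)\,Y(\alpha)^\top\hat v(\alpha).
\end{equation}

The moment conditions enter through one inequality. Fix $\eps\in(0,1/4]$, and for $n\ge2$ put
\[
\eps_n=\eps/\log n<1/2,\qquad b_n=2n\sum_i\beta_i\mu_i(n).
\]
We have $(1-s)^n-1+ns\le ns\min(1,ns)\le(ns)^{1+\eps_n}$, and $n^{\eps_n}=e^\eps<2$. Therefore
\begin{equation}\label{eq:mix}
\psi_i(s)\le\sum_{n\ge2}b_n\,s^{1+\eps_n},\qquad\text{and}\qquad(\mathrm L_p)\iff\sum_{n\ge2}b_n\,\eps_n^{-p}<\infty .
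\end{equation}

\subsection{The additive martingale}
Let $\theta\in(0,\bar\theta)$ and $\rho=\rho_\theta$, so that $\Lambda(\theta)=0$ and $\theta\Lambda'(\theta)=\theta\lambda'(\theta)-\lambda(\theta)$. Put $H(x,i)=e^{-\theta x}V_i(\theta)$. Then $P_tH=H$, so $W_\theta(t)=\sum_{u\in\cN_t}H(X^\rho_u(t),J_u(t))$ is a non-negative martingale and has a finite limit. The function
\[
\Psi_\theta(x,i)=\lim_{t\to\infty}T_te^{-H}(x,i)=\bE_{x,i}\big[e^{-W_\theta(\infty)}\big]=\bE_{0,i}\big[\exp(-e^{-\theta x}W_\theta(\infty))\big]
\]
is a fixed point of $(T_t)$ that increases to 1. By Lemma~\ref{lem:limits}, it is a wave unless it is identically 1. By the concavity of $y\mapsto1-e^{-y}$,
\begin{equation}\label{eq:mono}
x\mapsto e^{\theta x}\big(1-\Psi_\theta(x,i)\big)\ \text{ is non-decreasing, with limit }\ \bE_{0,i}[W_\theta(\infty)]\le V_i(\theta).
\end{equation}

\begin{proposition}\label{prop:W}
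\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Lambda'(\theta)<0$ and $(\mathrm L_1)$ holds, then $\bE_{0,i}[W_\theta(\infty)]=V_i(\theta)$ for all $i$. In particular $\Psi_\theta$ is a wave.
\item If $\Psi_\theta$ is a wave, then $\Lambda'(\theta)<0$ and $F(\theta)$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose $\eps$ so small that $\theta(1+\eps_2)<\bar\theta$ and $\Lambda(\theta(1+\gamma))\le-c\gamma$ for $0\le\gamma\le\eps_2$. Comparing $H^{1+\gamma}$ with the eigenfunction $e^{-\theta(1+\gamma)x}V_i(\theta(1+\gamma))$ of $P_t$ gives, uniformly in these $\gamma$,
\[
P_tH^{1+\gamma}(x,i)\le Ce^{-c\gamma t}e^{-\theta(1+\gamma)x}.
\]
Let $v_t=1-T_te^{-H}$. Then $v_t\le P_tH=H$ and $v_0\ge H-H^{1+\eps_2}$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:mix},
\[
v_t\ge H-P_tH^{1+\eps_2}-\sum_nb_n\int_0^\infty P_sH^{1+\eps_n}\,\dd s .
\]
Letting $t\to\infty$, we obtain
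\[
e^{\theta x}\big(1-\Psi_\theta(x,i)\big)\ge V_i(\theta)-C\sum_nb_n\eps_n^{-1}e^{-\theta\eps_nx}.
\]
Under $(\mathrm L_1)$ the series tends to 0 as $x\to\infty$. Now use \eqref{eq:mono}.

(b) We have $v\le\min(1,H)$, so $\|\hat v(\alpha)\|=O(1/(\theta-\alpha))$ as $\alpha\uparrow\theta$. Hence the right-hand side of \eqref{eq:fatou} is at most $C\max(-\Lambda'(\theta),0)$.
\end{proof}

Under (A2), part (b) shows that $W_{\theta^*}(\infty)=0$ a.s. With $\min\emptyset=+\infty$, it follows that
\begin{equation}\label{eq:min}
\min_{u\in\cN_t}X^\rho_u(t)\longrightarrow+\infty\quad\text{a.s., for every }\rho\ge\rho_{\theta^*}.
\end{equation}

\section{The tail of a travelling wave}\label{sec:tail}
We assume (A2) in this section and the next.

\subsection{Exponential decay}
No moment condition beyond $m_i<\infty$ is needed for the first estimate.

\begin{proposition}\label{prop:decay}
Let $\Phi$ be a wave with speed $\rho$. Then $\rho\ge\rho_{\theta^*}$. If $\rho=\rho_\theta$ with $\theta\le\theta^*$, then $\hat v$ is finite on $(0,\theta)$.
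\end{proposition}
\begin{proof}
For $A\ge2$, define a truncation of $P_1$ by
\[
\Pi_Af(x,i)=\Big(1-\frac1A\Big)\,\bE_{0,i}\Big[\ind{\#\cN_1\le A}\sum_{u\in\cN_1}f\big(x+X^\rho_u(1),J_u(1)\big)\ind{|X^\rho_u(1)|\le A}\Big].
\]
For $\alpha\ge0$, let $M_A(\alpha)$ be the matrix by which $\Pi_A$ acts on functions $e^{-\alpha x}w_i$, and let $r_A(\alpha)$ be its spectral radius. We take $A$ so large that these matrices are positive. Then $r_A$ is continuous and log-convex on $[0,\infty)$ by (F2). For $\alpha<\bar\theta$, monotone convergence gives $r_A(\alpha)\to e^{\Lambda(\alpha)}$ as $A\to\infty$.

For at most $A$ numbers $s_k\in[0,1]$ with sum $\Sigma$, the quantity $1-\prod_k(1-s_k)$ is at least $\Sigma/A$ and at least $\Sigma(1-\Sigma)$. Choose $x_A$ such that $v(x_A-A,j)\le A^{-2}$ for all $j$. From $v=1-T_1(1-v)$ we get
\begin{equation}\label{eq:trunc}
\Pi_Av\le Av\ \text{ on }\RR,\qquad \Pi_Av\le v\ \text{ on }[x_A,\infty).
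\end{equation}
Let $\alpha_0\in[0,\infty]$ be the supremum of the $\alpha>0$ for which $\hat v(\alpha)$ is finite, with $\sup\emptyset=0$. We claim that
\begin{equation}\label{eq:claim}
\alpha_0<\infty\quad\Longrightarrow\quad r_A(\alpha_0)\le1 .
\end{equation}
Indeed, let $\alpha>\alpha_0$, let $w$ be a positive left eigenvector of $M_A(\alpha)$, and put $N(x)=\int_{-\infty}^xe^{\alpha y}\,w^\top v(y)\,\dd y$. Since $\Pi_A$ has range $A$, \eqref{eq:trunc} gives
\[
r_A(\alpha)\,N(x-A)\le\int_{-\infty}^xe^{\alpha y}\,w^\top\Pi_Av(y)\,\dd y\le N(x)+A\,N(x_A).
\]
As $N(x)\to\infty$, it follows that $\liminf_{x\to\infty}N(x)/N(x-A)\ge r_A(\alpha)$. On the other hand, $\limsup_{x\to\infty}x^{-1}\log N(x)\le\alpha-\alpha_0$, by the definition of $\alpha_0$ and the bound $v\le1$. Hence $\log r_A(\alpha)\le A(\alpha-\alpha_0)$. Letting $\alpha\downarrow\alpha_0$ proves \eqref{eq:claim}.

Letting $A\to\infty$, we see that $\alpha_0<\bar\theta$ implies $\Lambda(\alpha_0)\le0$. With Lemma~\ref{lem:zero}, this proves the second assertion.

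Suppose now that $\rho<\rho_{\theta^*}$. Then $\Lambda>0$ on $[0,\bar\theta)$, so $\alpha_0>\theta^*$. Also $\Lambda'(\theta^*)>0$, so we can choose $\theta'<\theta^*$ and $A$ with $1<r_A(\theta')<r_A(\theta^*)$. By log-convexity, $r_A$ increases to infinity on $[\theta^*,\infty)$, and \eqref{eq:claim} forces $\alpha_0=\infty$. But then \eqref{eq:trunc} gives $M_A(\alpha)\hat v(\alpha)\le A\hat v(\alpha)$, so $r_A(\alpha)\le A$ for all $\alpha>0$. This is a contradiction.
\end{proof}

\subsection{Exact asymptotics}
In this subsection $\theta\le\theta^*$, and $\Phi$ is a wave with speed $\rho=\rho_\theta$. Let $\alpha\in[\theta/2,\theta)$. The identity \eqref{eq:id} with Lemma~\ref{lem:zero}, and the monotonicity of $v$, give respectively
\begin{equation}\label{eq:bounds}
\|\hat v(\alpha)\|\le\frac{C\,\|F(\alpha)\|}{(\theta-\alpha)^p},\qquad v(x,i)\le\alpha\,\|\hat v(\alpha)\|\,e^{-\alpha x}\quad(x\in\RR).
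\end{equation}

\begin{lemma}\label{lem:F}
If $(\mathrm L_p)$ holds, then $F(\theta)$ is finite.
\end{lemma}
\begin{proof}
Put $\delta_n=\theta\eps_n/2<\theta/4$. By \eqref{eq:bounds} with $\alpha=\theta/2$, we have $v^{\eps_n}\le Ce^{-\delta_nx}$, with $C$ independent of $n$. So for $\alpha\in[3\theta/4,\theta)$, \eqref{eq:mix} and \eqref{eq:bounds} give
\[
\|F(\alpha)\|\le C\sum_nb_n\|\hat v(\alpha-\delta_n)\|\le C_1\sum_nb_n\delta_n^{-p}\,\|F(\alpha-\delta_n)\| .
\]
Let $F^*(\alpha)=\sup_{[\theta/2,\alpha]}\|F\|$, which is finite for $\alpha<\theta$. By $(\mathrm L_p)$, there is $n_0\ge2$ with $C_1\sum_{n>n_0}b_n\delta_n^{-p}\le1/2$. Splitting the sum at $n_0$, we find
\[
\|F(\alpha)\|\le C\,F^*(\theta-\delta_{n_0})+\tfrac12F^*(\alpha).
\]
The first term does not depend on $\alpha$. Hence $F^*$ is bounded on $[\theta/2,\theta)$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{prop:tail}
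Suppose that $F(\theta)$ is finite, and put $h(x)=e^{\theta x}v(x)$. Suppose also that the process is not lattice at speed $\rho$, or that $h$ is non-decreasing. Then
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac{h(x)}{x^{p-1}}=a\,V(\theta),\qquad\text{where}\quad a=\frac{p!}{|\Lambda^{(p)}(\theta)|}\,Y(\theta)^\top F(\theta)\in(0,\infty).
\end{equation}
\end{proposition}
\begin{proof}
The constant $a$ is positive by \eqref{eq:fatou}. Taking $\alpha=\theta-1/x$ in \eqref{eq:bounds} shows that $h(x)=O(x^p)$ at $+\infty$. Also $h(x,i)\le e^{\theta x}$, and $f(x)=e^{\theta x}\psi(v)(x)$ is integrable.

\emph{Step 1: smoothing.} By (F1) and Lemma~\ref{lem:zero}, the matrix $R(z)=(\theta-z)^p\cM_\rho(z)^{-1}$ is holomorphic near $\theta$, and $R(\theta)F(\theta)=aV(\theta)$. So $R$ is holomorphic near the segment $\theta+\ii[-\Omega,\Omega]$ for small $\Omega>0$. In the non-lattice case this holds for every $\Omega$, by Lemma~\ref{lem:lattice}. Fix a Schwartz probability density $K_1$ whose Fourier transform is supported in $[-1,1]$, and put $K(x)=\Omega K_1(\Omega x)$.

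Let $s>0$ be small and $z=\theta-s+\ii\xi$. The functions $h_s=e^{-sx}h$ and $f_s=e^{-sx}f$ are integrable, with Fourier transforms $\hat v(z)$ and $F(z)$. By \eqref{eq:id}, $(s-\ii\xi)^p\,\hat v(z)=R(z)F(z)$ for $|\xi|\le\Omega$. Multiplying by $\hat K(\ii\xi)$ and inverting, we get
\[
\big((s+\partial_x)^pK\big)*h_s=\Gamma_s*f_s ,
\]
where $\Gamma_s$ is the matrix-valued Schwartz function with Fourier transform $\hat K(\ii\xi)R(\theta-s+\ii\xi)$. As $s\downarrow0$, the left-hand side converges pointwise by dominated convergence. On the right, $\Gamma_s\to\Gamma_0$ uniformly and $f_s\to f$ in $L^1$. Hence
\[
(K*h)^{(p)}=\Gamma_0*f .
\]
This function is integrable, with integral $R(\theta)F(\theta)=aV(\theta)$. Since $K^{(p-1)}*h$ vanishes at $-\infty$, it tends to $aV(\theta)$ at $+\infty$. For both values of $p$ we conclude that
\begin{equation}\label{eq:smooth}
(K*h)(x)/x^{p-1}\longrightarrow aV(\theta)\qquad(x\to\infty).
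\end{equation}

\emph{Step 2: removing the smoothing.} Fix $i$, write $h$ for $h(\cdot,i)$, and let $\eta\in(0,1)$. We can choose $\Omega$, $\delta>0$ and $\sigma\in\{\delta,-\delta\}$ such that $\int_{|y|>\delta}K(y)\,\dd y\le\eta$ and
\[
e^{-\eta}h(x+\sigma)\le h(x-y)\le e^{\eta}h(x-\sigma)\qquad(x\in\RR,\ |y|\le\delta).
\]
In the non-lattice case, take $\sigma=\delta=\eta/(2\theta)$ and then $\Omega$ large; the inequalities hold because $v$ is non-increasing. If $h$ is non-decreasing, keep $\Omega$ small, take $\delta$ large, and put $\sigma=-\delta$.

The first inequality gives $(K*h)(x)\ge(1-\eta)e^{-\eta}h(x+\sigma)$. Since $\eta$ is arbitrary, \eqref{eq:smooth} yields $\limsup h(x)/x^{p-1}\le aV_i(\theta)$. In particular $h(x)\le C(1+|x|)^{p-1}$ on $\RR$, with $C$ independent of $\eta$. The second inequality then gives
\[
(K*h)(x)\le e^\eta h(x-\sigma)+C\int_{|y|>\delta}K(y)\,(1+|x|+|y|)^{p-1}\,\dd y .
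\]
Hence $aV_i(\theta)\le e^\eta\liminf h(x)/x^{p-1}+C\eta$. Let $\eta\downarrow0$.
\end{proof}

\section{FKPP equations and travelling waves}\label{sec:TW}

\subsection{The product martingale}
For $\theta\le\theta^*$, write $D(t)=W_\theta(t)$ if $p=1$, and $D(t)=Z_{\theta^*}(t)$ if $p=2$. With $\rho=\rho_\theta$, we have $D(t)=\sum_{u\in\cN_t}H_p(X^\rho_u(t),J_u(t))$, where
\[
H_1(x,i)=e^{-\theta x}V_i(\theta),\qquad H_2(x,i)=e^{-\theta x}\big(xV_i(\theta)-V_i'(\theta)\big).
\]

\begin{lemma}\label{lem:ident}
Let $\Phi$ be a wave with speed $\rho_\theta$ that satisfies \eqref{eq:tail}. Then $D(t)$ converges a.s.\ along the integers to a finite limit $D(\infty)\ge0$, and along the reals if $\Phi$ is continuous. Moreover
\begin{equation}\label{eq:rep}
\Phi(x,i)=\bE_{x,i}\big[e^{-aD(\infty)}\big]=\bE_{0,i}\big[\exp(-ae^{-\theta x}D(\infty))\big].
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a), $M(t)=\prod_{u\in\cN_t}\Phi(X^\rho_u(t),J_u(t))$ is a bounded martingale. It converges a.s.\ along the integers. If $\Phi$ is continuous, $M$ is right-continuous and converges along the reals. By \eqref{eq:tail}, $-\log\Phi(x,i)\sim aH_p(x,i)$ as $x\to\infty$. So \eqref{eq:min} gives
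\[
-\log M(t)=(a+o(1))\,D(t)\qquad\text{a.s.}
\]
Thus $D(t)$ has a limit in $[0,\infty]$, and the first equality in \eqref{eq:rep} holds. Moving the initial particle from 0 to $x$ turns $W_\theta(t)$ into $e^{-\theta x}W_\theta(t)$, and $Z_{\theta^*}(t)$ into $e^{-\theta^*x}(Z_{\theta^*}(t)+xW_{\theta^*}(t))$. Since $W_{\theta^*}(\infty)=0$, the second equality follows. Letting $x\to\infty$ in it shows that $D(\infty)<\infty$ a.s.
\end{proof}

\subsection{Proof of existence of travelling waves}
\begin{proof}[Proof of Theorem~\ref{thm:TW}(i)--(iii)]
Part (i) follows from Proposition~\ref{prop:W}(a) and Lemma~\ref{lem:zero}, since $\Phi_\theta=\Psi_\theta$. Part (iii) is the first assertion of Proposition~\ref{prop:decay}.

For (ii), let $\theta_k\uparrow\theta^*$ with $\theta_k<\theta^*$. By (i), there is a translate $\Phi^k$ of $\Phi_{\theta_k}$ with $\Phi^k(0,1)=(1+\bq_1)/2$. The function $1-\Phi^k$ is non-increasing, while $e^{\theta^*x}(1-\Phi^k)$ is non-decreasing by \eqref{eq:mono}. Hence $\Phi^k$ is $\theta^*$-Lipschitz, and a subsequence converges locally uniformly to a continuous function $\Phi$. We may pass to the limit in
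\[
\Phi^k(x,i)=\bE_{x,i}\Big[\prod_{u\in\cN_t}\Phi^k\big(X_u(t)+\rho_{\theta_k}t,J_u(t)\big)\Big].
\]
Since $\bq_1<\Phi(0,1)<1$, Lemma~\ref{lem:limits} shows that $\Phi$ is a wave with speed $\rho_{\theta^*}$. Moreover $e^{\theta^*x}(1-\Phi)$ is non-decreasing.

By Lemma~\ref{lem:F} and Proposition~\ref{prop:tail}, $\Phi$ satisfies \eqref{eq:tail}. By Lemma~\ref{lem:ident}, $Z_{\theta^*}(t)$ converges a.s., the two expressions for $\Phi_{\theta^*}$ agree, and $\Phi_{\theta^*}$ is a translate of $\Phi$.
\end{proof}

\subsection{Proof of uniqueness of travelling waves}
\begin{proof}[Proof of Theorem~\ref{thm:TW}(iv)]
Suppose that the process is not lattice at speed $\rho_\theta$. By Lemma~\ref{lem:lattice}, this includes the spectrally negative case. Let $\Phi$ be any wave with this speed. By Lemma~\ref{lem:F} and Proposition~\ref{prop:tail}, it satisfies \eqref{eq:tail}. Then \eqref{eq:rep} says that $\Phi(x,i)=\Phi_\theta(x-\theta^{-1}\log a,i)$.

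In the lattice case, put $\gamma_i(x)=c_i+\ell\lfloor(x-c_i)/\ell\rfloor$. Then $\gamma_j(x+y)=\gamma_i(x)+y$ for all $y\in c_j-c_i+\ell\ZZ$. Hence $(x,i)\mapsto\Phi_\theta(\gamma_i(x),i)$ is a fixed point of $(T_t)$ in $\TOne$. It is a step function, so it is not a translate of the continuous function $\Phi_\theta$.
\end{proof}

\section{Convergence of the martingales}\label{sec:converse}
We now complete Theorems~\ref{thm:W} and~\ref{thm:Z}. Both necessity statements come from a converse to Lemma~\ref{lem:F}.

\begin{lemma}\label{lem:nec}
Let $\theta>0$ and $p\in\{1,2\}$. Suppose that a wave satisfies $v(x,i)\ge cx^{p-1}e^{-\theta x}$ for all $i$ and all $x\ge x_0\ge1$. If $F(\theta)$ is finite, then $(\mathrm L_p)$ holds.
\end{lemma}
\begin{proof}
We have $(1-s)^n-1+ns\ge ns/2$ when $ns\ge2$. Also $nv(x,i)\ge2$ for $x_0\le x\le y_n:=\theta^{-1}\log(cn/2)$. Therefore
\[
F_i(\theta)\ge\frac{c\beta_i}2\sum_{n:\,y_n>x_0}n\mu_i(n)\int_{x_0}^{y_n}x^{p-1}\,\dd x .\qedhere
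\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Under the two conditions, Proposition~\ref{prop:W}(a) and Scheff\'e's lemma give convergence in $L^1$. Letting $x\to-\infty$ in $\Psi_\theta(x,i)$ gives $\bP_{0,i}(W_\theta(\infty)=0)=\bq_i$. Since the limit vanishes on extinction, it is a.s.\ positive on $\mathscr S$.

Conversely, suppose that $W_\theta(\infty)$ is not a.s.\ zero. Then $\Psi_\theta$ is a wave, so Proposition~\ref{prop:W}(b) gives $\theta\lambda'(\theta)<\lambda(\theta)$ and the finiteness of $F(\theta)$. By \eqref{eq:mono}, Lemma~\ref{lem:nec} applies with $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $\theta=\theta^*$ and $\rho=\rho_{\theta^*}$. Under $(\mathrm L_2)$, convergence was proved in Section~\ref{sec:TW}, and positivity on $\mathscr S$ follows from $\Phi_{\theta^*}(-\infty,i)=\bq_i$.

In general, consider the model in which each $\mu_i$ is replaced by the law on $\{\lfloor m_i\rfloor,\lfloor m_i\rfloor+1\}$ with mean $m_i$. It has the same matrix $\cM$ and satisfies $(\mathrm L_2)$. So it has a continuous critical wave $\Phi^\circ$ that satisfies \eqref{eq:tail} with some constant $a>0$. Its generating functions are at most $g_i$, because $n\mapsto s^n$ is convex. By the comparison principle at the end of Section~\ref{sec:semigroup}, $T_t\Phi^\circ\ge\Phi^\circ$. Thus $\prod_{u\in\cN_t}\Phi^\circ(X^\rho_u(t),J_u(t))$ is a bounded submartingale in the original model. The proof of Lemma~\ref{lem:ident} now shows that $Z_{\theta^*}(t)$ converges a.s.\ in $[0,\infty]$, and that
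\[
\Phi(x,i):=\bE_{x,i}\big[e^{-aZ_{\theta^*}(\infty)}\big]=\bE_{0,i}\big[\exp(-ae^{-\theta x}Z_{\theta^*}(\infty))\big]\ge\Phi^\circ(x,i).
\]
Letting $x\to\infty$ shows that the limit is finite.

Suppose that the limit is not a.s.\ zero. The branching property gives $T_t\Phi=\Phi$, so $\Phi$ is a wave by Lemma~\ref{lem:limits}. As in \eqref{eq:mono}, $e^{\theta x}v$ is non-decreasing. From $\Phi\ge\Phi^\circ$ we get $\|\hat v(\alpha)\|=O((\theta-\alpha)^{-2})$, so $F(\theta)$ is finite by \eqref{eq:fatou}. Proposition~\ref{prop:tail} and Lemma~\ref{lem:nec} then give $(\mathrm L_2)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:basic}}\label{sec:semigroup}
The process $X^\rho$ is of the same kind as $X$, with $\cM_\rho$ in place of $\cM$. We may therefore take $\rho=0$, provided that we replace (a) by the following claim: $T_tf$ is the unique $[0,1]$-valued solution of \eqref{eq:FKPP} with initial value $f$. Indeed, the claim shows that $\Phi$ is a wave with speed $\rho$ exactly when $\Phi(x-\rho t,i)=\bE_{x,i}[\prod_{u\in\cN_t}\Phi(X_u(t),J_u(t))]$. Replacing $x$ by $x+\rho t$ gives (a).

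Put $S^\kappa_t=e^{-\kappa t}S_t$ and $L=B+\beta m$. Sort the particles by the number $n$ of branching and switching events on their ancestral line. Conditioning on the first event gives
\[
P_t=\sum_{n\ge0}P^{(n)}_t,\qquad P_t^{(0)}=S_t^\kappa,\qquad P^{(n+1)}_t=\int_0^tS^\kappa_{t-s}LP^{(n)}_s\,\dd s .
\]
On functions $e^{-zx}w_i$, the operator $S^\kappa_t$ acts as $e^{t\Delta}$ with $\Delta=\diag(\phi_i(z)-\kappa_i)$, and $L$ acts as $\cM(z)-\Delta$. So the series is the Dyson expansion of $e^{t\cM(z)}$. This proves (c), first for real $z$ and then, by domination, for complex $z$. It also gives $P_t=S^\kappa_t+\int_0^tS^\kappa_{t-s}LP_s\,\dd s$.

Next we recall Duhamel's principle. Let $E$ be a bounded kernel, and let $(A_t)$ and $(A'_t)$ be locally bounded families of kernels with $A'_t=A_t+\int_0^tA_{t-s}EA'_s\,\dd s$. For locally bounded measurable $(w_t)$ and $(k_t)$,
\begin{equation}\label{eq:duhamel}
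w_t=A_tw_0+\int_0^tA_{t-s}(Ew_s+k_s)\,\dd s\quad\iff\quad w_t=A'_tw_0+\int_0^tA'_{t-s}k_s\,\dd s .
\end{equation}
The second expression solves the first equation by Fubini's theorem, and that equation has only one solution by Gronwall's lemma.

Conditioning on the first event shows that $\bu_t=T_tf$ solves
\begin{equation}\label{eq:first}
\bu_t=S^\kappa_tf+\int_0^tS^\kappa_{t-s}\big[B\bu_s+\beta g(\bu_s)\big]\,\dd s .
\end{equation}
By \eqref{eq:duhamel} with $(A,E,A')=(S,-\kappa,S^\kappa)$, this equation is equivalent to \eqref{eq:FKPP}. Its solution is unique by Gronwall's lemma, since $g_i$ is $m_i$-Lipschitz on $[0,1]$. This proves the claim, and hence (a).

Subtracting \eqref{eq:first} from the same equation for $f\equiv1$ gives
\[
v_t=S^\kappa_tv_0+\int_0^tS^\kappa_{t-s}\big[Lv_s-\psi(v_s)\big]\,\dd s .
\]
Now \eqref{eq:duhamel} with $(A,E,A')=(S^\kappa,L,P)$ gives (b). \qed

\medskip
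Finally, the Picard iterates of \eqref{eq:first} converge to $T_tf$, and its right-hand side is non-decreasing in both $\bu$ and $g$. So $T_tf$ can only increase when the $g_i$ increase. This is the comparison principle used in Section~\ref{sec:converse}.

\end{document}
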